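\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\l{{\ell}}
\def\Zl{{\Z_\ell}}
\def\Ql{{\Q_\ell}}
\def\Qlbar{\overline{\Q}_\ell}
\def\Kbar{\overline{K}}
\def\G{{\Gamma}}
\def\Gbar{\overline{\Gamma}}
\def\Tbar{\overline{T}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\d{{\mathfrak d}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\an{\mathrm{an}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\IA{\mathrm{IA}}
\newcommand\im{\operatorname{im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
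\newtheorem{bigtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Density with and without $C-C^-$]
{Galois actions on fundamental groups of curves: density with and without
the cycle $C-C^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper has two aims. One is to find out how much of the density theorem of
Hain and Matsumoto \cite{HM} remains true when nothing is assumed about
algebraic cycles. The other is to decide when the Zariski closure of the Galois
image, in that theorem, can be replaced by the image itself.

Let $K$ be a subfield of $\C$, $G_K$ its absolute Galois group, and $\l$ a
prime. Let $C$ be a smooth, geometrically connected, projective curve over $K$
of genus $g\ge2$, with jacobian $J$ and a rational point $\xi$. Write $\pi$ for
the pro-$\l$ completion of $\pi_1(C^\an,\xi)$, $H$ for the abelianization of
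$\pi$, and $\p$ for the Lie algebra of its unipotent completion over $\Ql$. The
Galois group and the mapping class group $\G$ of $(C^\an,\xi)$ act on $\pi$,
and hence on $\p$:
$$
\rho:G_K\to\Aut\pi,\qquad \theta:\G\to\Aut\pi.
$$
Let $\rho^m$ and $\theta^m$ be the actions on $\pi/L^{m+1}$, where $L^\bullet$
is the lower central series. The cycles $(2g-2)\xi-K_C$ and $C-C^-$ give classes
$$
\kappa\in H^1(G_K,H),\qquad \nu\in H^1(G_K,L/H),\qquad L=(\Lambda^3H)(-1).
$$
When $g\ge3$ and the cyclotomic character has infinite image,
\cite[Thm.~1]{HM} says that the Zariski closure of $\im\rho$ in $\Aut\p$
contains $\im\theta$ if and only if it does so modulo $L^3$, if and only if
\begin{equation}
\tag{$*$}
\rho^1\text{ is Zariski dense in }\GSp(H_\Ql),\text{ and }\kappa,\nu
\text{ have infinite order.}
\end{equation}

This gives no lower bound for the Galois image when one of the classes is
torsion. The class $\nu$ is torsion for all hyperelliptic curves and for some
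others \cite{BLLS}. Deng \cite{Deng} has recently found a family of plane
quartics with generic Hodge group and torsion Ceresa normal function.

Our first theorem says that on the metabelian quotient $\m=\p/\p''$ the two
classes matter in only finitely many weights. In Theorems~\ref{th:meta} and
\ref{th:char}, \emph{$K$ is finitely generated over $\Q$, $g\ge2$, and $\xi$ is
a Weierstrass point if $C$ is hyperelliptic}. Let $\Delta$ be $\G$ if $C$ is
not hyperelliptic, and the centralizer in $\G$ of the hyperelliptic involution
if it is.

\begin{bigtheorem}
\label{th:meta}
If $\rho^1$ is Zariski dense in $\GSp(H_\Ql)$, then there is an integer $m$
such that the Zariski closure of the image of $G_K$ in $\Aut\m$ contains the
image of $\Delta\cap\ker\theta^m$.
\end{bigtheorem}

Behind this lies a density theorem that needs no part of $(*)$. Let $X$ be the
group of continuous characters $H\to\Qlbar^\times$. A \emph{subtorus} of $X$ is
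the group of characters of a torsion free quotient of $H$. For $\chi\neq1$, the
group $N=\ker\rho^1$ acts on the $(2g-2)$-dimensional space
$V_\chi=H_1(\pi,\chi)$. Set $G_\chi=\SL(V_\chi)$ if $C$ is not hyperelliptic.
If $C$ is hyperelliptic, the involution and Poincar\'e duality give $V_\chi$ an
$N$-invariant symplectic form, and we set $G_\chi=\Sp(V_\chi)$.

\begin{bigtheorem}
\label{th:char}
For every $C$, the Zariski closure of the image of $N$ in $\GL(V_\chi)$
contains $G_\chi$ for all $\chi$ outside a finite union of torsion translates
of proper subtori of $X$. If $\End J_{\Kbar}=\Z$, there are only finitely many
exceptions.
\end{bigtheorem}

We turn to the image itself. By \cite[Thm.~9.1]{HM}, condition $(*)$ makes the
Galois image open in the universal monodromy group modulo each $L^{m+1}$. The
reduction of $(*)$ modulo $\l$ gives an exact criterion with no closure, no
truncation and no cyclotomic hypothesis.

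\begin{bigtheorem}
\label{th:integral}
If $g\ge3$, $\l$ is odd and $K$ is any subfield of $\C$, the following are
equivalent:
\begin{enumerate}
\item $\im\rho$ contains $\im\theta$.
\item $\im\rho^2$ contains $\im\theta^2$.
\item The image of $G_K$ in $\GSp(H/\l)$ contains $\Sp(H/\l)$, and neither
$\kappa$ nor $\nu$ is divisible by $\l$.
\end{enumerate}
If $K$ is finitely generated, $C_\C$ cannot be defined over $\overline{\Q}$,
and $(*)$ holds at one prime, then these conditions hold at all but finitely
many primes.
\end{bigtheorem}

One would hope that $(*)$ alone implies openness in the untruncated group. This
is false in every genus $\ge3$, and for every prime.

\begin{bigtheorem}
\label{th:counter}
If $g\ge3$ and $\l\le 2g-1$, there is a pointed curve of genus $g$ over a
number field that satisfies $(*)$ at $\l$, but for which $\im\rho$ contains no
finite index subgroup of $\im\theta$, even modulo inner automorphisms. It can
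be chosen so that $\im\rho$ contains $\im\theta$ at another prime.
\end{bigtheorem}

\begin{remark}
We compare these results with earlier ones and record their limits.
\begin{enumerate}
\item[(a)] For mapping class groups, the monodromy on the homology of covers
was determined by Looijenga \cite{Lo} for abelian covers and by Landesman, Litt
and Sawin \cite{LLS} for general covers in large genus. The alternative between
$\SL$ and $\Sp$ also occurs for the tannakian group of $C\subset J$ \cite{KW},
and Lawrence and Sawin \cite{LS} prove big monodromy at generic characters for
certain non-constant families. Theorem~\ref{th:char} concerns the Galois group
of one arbitrary curve.

\item[(b)] Matsumoto and Tamagawa \cite{MT} showed that $\im\rho$ contains
$\im\theta$ for many curves over number fields, and asked whether containment
up to finite index is independent of $\l$. Hoshi \cite{Ho} showed that it is
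not in genus $0$. Theorem~\ref{th:counter} gives a negative answer for
projective curves of each genus $\ge3$.

\item[(c)] We do not know whether Theorem~\ref{th:meta} holds with $\p$ in
place of $\m$, and we have no bound on $m$. We do not prove the last assertion
of Theorem~\ref{th:integral} for curves over number fields. When $\l>2g-1$ we
can disprove openness only over larger fields (Remark~\ref{rem:large}).
\end{enumerate}
\end{remark}

The spaces $V_\chi$ are the fibers of the Alexander module of $\pi$. Its
singularity at $\chi=1$ leaves only three possibilities for the monodromy at
the generic character. If the monodromy were too small, Faltings' theorem would
produce correspondences on $C$ that we show cannot exist. That step
(Section~\ref{sec:corr}) adapts an idea of Mochizuki \cite{Mo}: divisors of
degree prime to $\l$ on a tower of covers give points over tame extensions, and
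the canonical map forces these points to converge. The last two theorems use
the Frattini and specialization arguments of \cite[\S10.6]{Se} and \cite{MT}.

\section{Notation and Preliminaries}

Let $q\in\Lambda^2H(-1)$ be the symplectic element, so that $H$ sits in $L$ as
$q\wedge H$, and let $c:L\to H$ be the contraction. The kernel $\IA$ of
$\Aut\pi\to\Aut H$ is a pro-$\l$ group. The commutator subgroup of $N$ is
written $N'$. The group $X$ has the Zariski topology defined by the functions
in $\Zl[[H]]\otimes\Qlbar$. Its torsion points are dense.

We use four known results. In the first three, $K$ is finitely generated and
$B$ is an abelian variety over $K$.
\begin{enumerate}
\item[(F)] (Faltings \cite[Ch.~VI]{FW}.) The $G_K$-module $H_1(B_{\Kbar},\Ql)$
is semisimple, with commutant $\End_K(B)\otimes\Ql$. Consequently
\cite[\S5]{Ta}, on a smooth projective surface dominated by a product of
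curves, each class in $H^2(\Ql(1))$ fixed by an open subgroup of $G_K$ is a
$\Ql$-linear combination of divisor classes.
\item[(B)] (Bogomolov \cite{Bo}.) The image of $G_K$ in
$\Aut H_1(B_{\Kbar},\Zl)$ contains an open subgroup of the scalars. (The case
of number fields implies the general case by specialization.)
\item[(D)] (Deligne \cite{De2}.) The Hodge classes on $B$ are fixed by an open
subgroup of $G_K$.
\item[(EK)] (Esnault and Kerz \cite[Thm.~1.7]{EK}.) Let $\lambda>1$ be an
integer prime to $\l$. A closed subset of $X$, or of $X\times X$, that is
carried onto itself by the $\lambda$th power map is a finite union of torsion
translates of subtori.
\end{enumerate}

In Sections~\ref{sec:alex}--\ref{sec:density} the standing hypotheses of
Theorems~\ref{th:meta} and \ref{th:char} are in force. By (B), we may fix
$\sigma_0\in G_K$ that acts on $H$ as an integer $\lambda>1$. In particular,
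(EK) applies to every $G_K$-stable closed set.

\section{The Alexander Module}
\label{sec:alex}

\subsection{Definition and duality}

Set $R=\Zl[[H]]$. It is a regular local ring. Let $F$ be its fraction field and
$I$ its augmentation ideal. Standard generators $a_i,b_i$ of $\pi$ give a
complex
$$
P:\quad R\xrightarrow{\ (1-b_i,\;a_i-1)_i\ }R^{2g}
\xrightarrow{\ (a_i-1,\;b_i-1)_i\ }R
$$
that computes $H_\bullet(\pi,R)$. It has $H_0=\Zl$ and $H_2=0$. Its first
homology is the \emph{Alexander module} $A=\pi'/\pi''$. Away from $I$, the
module $A$ is locally free with fibers $V_\chi$. The cokernel of the first map
has projective dimension $1$ and is free in codimension $<2g$, so it is
reflexive. Hence $A$ is reflexive too.

The group $\Aut\pi$ acts semilinearly on $A$, and $\IA$ acts linearly. Each
$\sigma\in\IA$ has a trace $t_\sigma\in R$, whose value at $\chi\ne1$ is
$\tr(\sigma|V_\chi)$.

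For $a\in\Z_\l^\times$, a superscript $(a)$ denotes base change along the
automorphism of $R$ induced by multiplication by $a$ on $H$. Thus $A^{(a)}$ has
fibers $V_{\chi^a}$, and $\Aut\pi$ acts on it. Poincar\'e duality identifies
$P^{(-1)}$ with $\Hom_R(P,R)[2]$. By reflexivity, it gives an
$\Aut\pi$-equivariant isomorphism
\begin{equation}
\label{eq:dual}
A^{(-1)}\cong\Hom_R(A,R)(1).
\end{equation}
In particular $t_\sigma(\chi^{-1})=t_{\sigma^{-1}}(\chi)$.

\subsection{The completion at the trivial character}
\label{sec:graded}

Let $S$ be the symmetric algebra of $H_\Ql$. Let $\M=(S\otimes H_\Ql)/Sq$ and
let $\A$ be the kernel of the multiplication map $\M\to S$. It is generated by
$\A_2=\Lambda^2H_\Ql/q$. The matrices of $P$ are linear in the coordinates
$a_i-1$, $b_i-1$. So the $I$-adic completions $\widehat R$ and $\widehat A$ of
$R[1/\l]$ and $A[1/\l]$ have associated graded objects $S$ and $\A$. It is
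standard that $\widehat A$ is naturally the derived algebra of $\m$
\cite[\S2]{DHP}.

The element $\sigma_0$ acts as $\lambda^k$ in degree $k$. Its eigenspaces
therefore split the filtrations, compatibly with all products:
$$
\widehat R=\prod_k S_k,\qquad \widehat A=\prod_k\A_k,\qquad
\m=H_\Ql\times\prod_k\A_k.
$$
The first splitting is the Taylor expansion in $\log\chi$.

Use the symplectic form to identify $\operatorname{Proj}S$ with the space of
lines $v$ in $H_\Ql$. Let $\N$ be the homogeneous bundle with fiber
$W=v^\perp/v$. Since $\A$ is reflexive,
$$
\A_k=H^0(\N(k-1)),\qquad (\End_S\A)_k=H^0\big((\End\N)(k)\big).
$$
As an $\Sp(W)$-module,
\begin{equation}
\label{eq:three}
\End W=\Ql\oplus S^2W\oplus\Lambda^2_0W.
\end{equation}
Here $S^2W=\mathfrak{sp}(W)$, and $\Lambda_0^2W$ is the space of traceless
self-adjoint operators, which vanishes when $g=2$. When $g\ge3$, the bracket of
any two of $S^2W$, $\Lambda^2_0W$, equal or not, is non-zero.

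Let $\N_\mu$ be the bundle attached to the irreducible $\Sp(W)$-module with
partition $\mu$. By the Borel--Weil theorem, $H^0(\N_\mu(k))$ is the
irreducible $\Sp(H_\Ql)$-module $[k,\mu]$ if $k\ge\mu_1$, and is zero
otherwise. This has two consequences.
\begin{enumerate}
\item[(BW1)] $\A_k=[k-1,1]$, and the summands of \eqref{eq:three} contribute
$[k]$, $[k,2]$ and $[k,1,1]$ to $(\End_S\A)_k$, whenever these are partitions
with at most $g$ parts.
\item[(BW2)] Each $S$-linear endomorphism of degree $0$ of $\End_S\A$ is a
scalar on each of the three summands given by \eqref{eq:three}.
\end{enumerate}

\subsection{Invariant tensors have no poles}

\begin{lemma}
\label{lem:regular}
Each $G_K$-equivariant $F$-linear map $w:\End A^{(a)}_F\to\End A_F$ carries
$\End A^{(a)}[1/\l]$ into $\End A[1/\l]$.
\end{lemma}

\begin{proof}
By reflexivity, it is enough to show that the polar divisor of $w$ in $X$ is
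empty. It is $G_K$-stable. By (EK), any component $Y$ of it is the zero set of
a function $f=[h]-\zeta$, with $h\in H$ primitive and $\zeta$ a root of unity.
Let $r>0$ be the order of the pole. Choose a torsion point $\chi\neq1$ of $Y$
at which $f^rw$ is regular and non-zero.

Let $C_\chi\to C$ be the cyclic cover defined by $\chi$. By (B), some
$\sigma\in G_K$ fixes $\chi$ and acts on $H_1(C_\chi)$ as a scalar $s$ of
infinite order. It acts as $s$ on $H$, $V_\chi$ and $V_{\chi^a}$. So it fixes
the value of $f^rw$ at $\chi$. On the other hand
$\sigma(f^rw)=(\sigma f/f)^r f^rw$, and since $\zeta^s=\zeta$, the function
$\sigma f/f=([h]^s-\zeta^s)/([h]-\zeta)$ has the value $s$ at $\chi$. Hence
$s^r=1$, a contradiction.
\end{proof}

\section{Correspondences}
\label{sec:corr}

In this section we show that the Galois module $A$ is not projectively
isomorphic to any of its twists $A^{(a)}$, apart from the obvious ones.

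\subsection{A bound for derivations}

\begin{lemma}
\label{lem:derivation}
Let $E$ be a complete discretely valued field of characteristic $0$ and residue
characteristic $\l$, with a derivation $\partial$ that satisfies
$|\partial u|\le|u|$. If $[E':E]$ is finite and not divisible by $\l^{b+1}$,
then $|\partial u|\le|\l|^{-2b}|u|$ for all $u\in E'$.
\end{lemma}

\begin{proof}
A finite unramified extension of $E$ has an orthonormal basis of powers of an
integer $\alpha$ whose minimal polynomial has separable reduction.
Differentiating that equation gives $|\partial\alpha|\le1$. So the bound
$|\partial u|\le|u|$ holds on the maximal unramified extension.

Next consider a cyclic Kummer extension of degree $e$ of an algebraic extension
$E_1$ of $E$ on which $|\partial u|\le M|u|$. Each element $u$ of it is a sum
of eigenvectors $u_i$ of the Galois group, and averaging shows that
$|u_i|\le|u|/|e|$. Since $u_i^e\in E_1$, we have $|\partial u_i|\le M|u_i|/|e|$.
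Thus $|\partial u|\le M|e|^{-2}|u|$.

It follows that $|\partial u|\le|u|$ on the maximal tame extension $E^t$. This
field contains the $\l$th roots of unity, and its absolute Galois group is
pro-$\l$. The degree of $E'E^t/E^t$ divides $[E':E]$, so this extension is a
tower of at most $b$ Kummer extensions of degree $\l$.
\end{proof}

\subsection{Correspondences whose degrees have bounded valuation}

Let $j:C\to J$ be the embedding given by $\xi$. Fix $a\in\Z_\l^\times$ and
integers $a_n\equiv a\bmod\l^n$.

\begin{proposition}
\label{prop:index}
Let $b\ge0$. Suppose that for each $n$ there are a smooth connected projective
curve $Z_n$ over $\Kbar$ and morphisms $\alpha_n,\beta_n:Z_n\to C$ such that
$\l^{b+1}\nmid\deg\alpha_n$ and
$\beta_{n*}\equiv a\,\alpha_{n*}\bmod\l^n$ on $H_1$. Then either $a=1$, or
$a=-1$ and $C$ is hyperelliptic.
\end{proposition}

\begin{proof}
The congruence means that $j\beta_n-a_n\,j\alpha_n=\l^n\phi_n$ for some
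morphism $\phi_n:Z_n\to J$. Choose a non-constant $t\in K(C)$, and increase $b$
so that $\l^{b+1}\nmid\deg(t\circ\alpha_n)$ for all $n$.

Embed $\Kbar$ in $\Qlbar$. Let $\Omega$ be an algebraic closure of the
completion of $\Ql(T)$ for the Gauss norm, and let $\partial$ be the derivation
of $\Omega$ that extends the continuous derivation $d/dT$. Choose a finite
extension $k$ of $\Ql$ over which $t,Z_n,\alpha_n,\beta_n,\phi_n$ are defined,
and let $E\subset\Omega$ be the completion of $k(T)$. On $E$ we have
$|\partial u|\le|u|$. The degrees of the points in the fiber of
$t\circ\alpha_n$ over $T\in\P^1(E)$ add up to $\deg(t\circ\alpha_n)$. So one of
these points, $z_n$, is defined over a field $E_n\subset\Omega$ whose degree
over $E$ is not divisible by $\l^{b+1}$. By Lemma~\ref{lem:derivation},
\begin{equation}
\label{eq:bound}
|\partial u|\le|\l|^{-2b}|u|\qquad(u\in E_n).
\end{equation}
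There are finitely many points of $C(\Omega)$ with $t=T$. After passing to a
subsequence, $\alpha_n(z_n)$ is a fixed one, $x$. Set $y_n=\beta_n(z_n)$.

At each $\Omega$-point $y$ of a variety over $\Qlbar$, the derivation gives a
tangent vector $\partial y$. Let $\omega$ be a regular $1$-form on $J$, and fix
a projective embedding of $J$. Each point lies in a standard affine chart in
which its coordinates $u_i$ have absolute value at most $1$. On that chart
$\omega$ is a fixed expression $\sum P_i(u)\,du_i$ with polynomial
coefficients. So \eqref{eq:bound} bounds $\omega(\partial y)$ for
$y\in J(E_n)$, uniformly in $y$ and $n$. Identify the regular $1$-forms on $J$
and on $C$. Since
$$
\omega(\partial y_n)-a_n\,\omega(\partial x)
=\l^n\,\omega\big(\partial\phi_n(z_n)\big),
$$
we obtain
\begin{equation}
\label{eq:limit}
\omega(\partial y_n)\longrightarrow a\,\omega(\partial x)
\qquad\text{for all }\omega\in H^0(C,\Omega_C^1).
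\end{equation}

The vector $\partial x$ is non-zero because $dt(\partial x)=1$. Hence
\eqref{eq:limit} says that the canonical images of the $y_n$ converge to that
of $x$. The canonical map is finite. By continuity of roots, a subsequence of
the $y_n$ converges to $x$ or, if $C$ is hyperelliptic, possibly to the
conjugate of $x$. In the second case, compose $\beta_n$ with the involution and
replace $a$ by $-a$. We may thus assume that $y_n\to x$, and must prove that
$a=1$.

Write a non-zero $\omega$ as $f\,dt$. As $x$ is transcendental over $\Qlbar$,
the function $f$ is regular and non-zero at $x$. By \eqref{eq:bound},
$$
\omega(\partial y_n)=f(y_n)\big(1+\partial(t(y_n)-T)\big)
\longrightarrow f(x)=\omega(\partial x).
$$
Comparison with \eqref{eq:limit} gives $a=1$.
\end{proof}

\subsection{Rigidity of the Alexander module}

\begin{theorem}
\label{th:rigid}
If an $F$-linear isomorphism $\iota:A^{(a)}_F\to A_F$ spans a $G_K$-stable
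$F$-line, then either $a=1$, or $a=-1$ and $C$ is hyperelliptic.
\end{theorem}

\begin{proof}
We construct the correspondences of Proposition~\ref{prop:index}.

\emph{Normalization.} As $R$ is factorial, we may scale $\iota$ so that it lies
in $\Hom_R(A^{(a)},A)$ and is divisible by no prime element. Then $G_K$
multiplies $\iota$ by units of $R$. Conjugation by $\iota$ is
$G_K$-equivariant. By Lemma~\ref{lem:regular}, at each height one prime other
than $(\l)$, the lattice $A$ is stable under all endomorphisms of the lattice
$\iota(A^{(a)})$. The two lattices are then proportional, and so equal. By
reflexivity, $\iota$ is an isomorphism over $R[1/\l]$.

\emph{A homology class.} The complex $P$ has length $2$, and
$\operatorname{Ext}^i_R(\Zl,R)=0$ for $i<2g$. Hence
$\Hom(\Zl,P)=\Hom(\Zl,P[1])=0$ in the derived category of $R$. The triangle
$A^{(a)}[1]\to P^{(a)}\to\Zl$ and duality now give
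$$
\Hom_R(A^{(a)},A)=\Hom(P^{(a)},P)\cong H_2(P^{(-a)}\otimes_RP)
=H_2(\pi\times\pi,R).
$$
Here $\pi\times\pi$ acts on $R$ through the homomorphism
$(\gamma_1,\gamma_2)\mapsto\gamma_2-a\gamma_1$ to $H$. The identification is
$G_K$-equivariant up to a Tate twist. Let $z$ be the class that corresponds to
$\iota$. Then $\sigma z=u_\sigma z$ with $u_\sigma\in R^\times$.

Let $d\in\Zl$ be the scalar by which $z:P^{(a)}\to P$ acts on $H_0=\Zl$. Up to
sign, $d[C]$ is the image of $z$ in $H_2(\pi,\Zl)$ under the augmentation and
the first projection. We claim that $d\ne0$. Localize at $I$, which gives a
regular local ring of dimension $2g\ge4$. The cone of $z$ is a free complex of
length $3$. Its homology has finite length, since $\iota$ is an isomorphism. By
the acyclicity lemma of Peskine and Szpiro, this homology vanishes in positive
degrees. So $z$ is injective on $H_0$, as claimed.

\emph{Tate classes.} Let $Y_n\to C\times C$ be the pullback of $\l^n:J\to J$
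along $(x,y)\mapsto j(y)-a_n\,j(x)$. The class $z$ maps to a class
$$
z_n\in H_2(\pi\times\pi,\Zl[H/\l^n])=H_2(Y_n,\Zl)
$$
of degree $\pm d$ over the first factor. Let $z_\chi$ be its component at a
character $\chi$ of $H/\l^n$. The subgroup of $G_K$ that fixes $H/\l^n$ acts on
$z_\chi$ through the character $\psi_\chi(\sigma)=\chi(u_\sigma)$.

Since $d\ne0$, the character $\psi_1$ is the cyclotomic character $\epsilon$.
If $\chi\ne1$, then $z_\chi$ is a non-degenerate element of
$V_{\chi^{-a}}\otimes V_\chi$, so that
$$
\psi_\chi^{2g-2}=\det V_{\chi^{-a}}\cdot\det V_\chi.
$$
By Riemann--Roch, $V_{\chi'}$ has Hodge numbers $(g-1,g-1)$ for each conjugate
$\chi'$ of $\chi$. The sum of the lines $\det V_{\chi'}$ in
$\Lambda^{2g-2}H_1(C_\chi)$ is therefore spanned by Hodge classes. By (D), each
of these determinants is $\epsilon^{g-1}$ on an open subgroup of $G_K$. Hence
$\psi_\chi=\epsilon$ on an open subgroup, and $z_n$ is a Tate class.

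\emph{Curves.} The surface $Y_n$ is dominated by the square of the cover of $C$
with group $H/\l^n$, so (F) applies to it. Its N\'eron--Severi group is
saturated in its integral cohomology. Thus $z_n$ is a $\Zl$-linear combination
of classes of irreducible curves. For one of them, the degree over the first
factor has $\l$-adic valuation at most that of $d$. Let $Z_n$ be its
normalization and $\alpha_n,\beta_n$ the two projections. Since $Z_n$ maps to
$Y_n$, we have $\beta_{n*}\equiv a\,\alpha_{n*}\bmod\l^n$. As $d$ does not
depend on $n$, Proposition~\ref{prop:index} applies.
\end{proof}

\section{Proof of the Density Theorems}
\label{sec:density}

We first compute the monodromy at the generic character. Theorem~\ref{th:char}
follows by specializing it, and Theorem~\ref{th:meta} by expanding it at
$\chi=1$.

\subsection{The generic character}

\begin{proposition}
\label{prop:generic}
The following hold for every $C$.
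\begin{enumerate}
\item The Zariski closure of $N'$ in $\GL(A_F)$ is $\SL(A_F)$ if $C$ is not
hyperelliptic, and $\Sp(A_F)$ if it is.
\item If $a\in\Z_\l^\times$ and $t_\sigma(\chi^a)=t_\sigma(\chi)$ for all
$\sigma\in N'$ and all $\chi$, then either $a=1$, or $a=-1$ and $C$ is
hyperelliptic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_r\in N$ be a basis of the $F$-span of $N$ in
$\End A_F$. By Cramer's rule, their values form a basis of the span of $N$ in
$\End V_\chi$ for all $\chi$ in a dense open set. Take a torsion point $\chi$
of this set. As $N$ is normal in $G_K$, (F) implies that $V_\chi$ is a
semisimple $N$-module. So $\det(t_{\sigma_i\sigma_j})\ne0$, and $A_F$ is a
semisimple $N$-module.

The algebraic subgroup $G$ of $\GL(A_F)$ generated by $N$ and the scalars is
therefore reductive, and the trace form is non-degenerate on its Lie algebra
$\g$. The orthogonal projection of $\End A_F$ onto $\g$ is $G_K$-equivariant.
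By Lemma~\ref{lem:regular}, it induces an endomorphism of $\End\widehat A$.
This commutes with $\sigma_0$, so it has degree $0$. By (BW2), after extending
scalars to the fraction field of $\widehat R$, the algebra $\g$ is a sum of
summands of \eqref{eq:three}. Since it is a Lie algebra containing the scalars,
it is $F$, $\mathfrak{gsp}$ or $\mathfrak{gl}$.

Suppose that $\g=F$. After a finite extension of $K$, the group $N$ acts by
scalars. The element $\sigma_0$, which we replace by a power if necessary, is
central in $G_K/N$. It thus defines an isomorphism $A_F^{(\lambda)}\to A_F$
that spans a $G_K$-stable line. As $\lambda>1$, this contradicts
Theorem~\ref{th:rigid}. Hence $G$ is $\GSp$ or $\GL$, and the closure of $N'$
is $\Sp$ or $\SL$.

In particular, $A_F$ is an absolutely irreducible $N'$-module. Under the
hypothesis of (ii), $A_F^{(a)}$ has the same character. So
$\Hom_{N'}(A_F^{(a)},A_F)$ is a line spanned by an isomorphism. It is
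$G_K$-stable because $N'$ is normal. Theorem~\ref{th:rigid} gives (ii).

If the closure of $N'$ is $\Sp$, then $t_\sigma=t_{\sigma^{-1}}$ on $N'$. By
\eqref{eq:dual}, (ii) applies with $a=-1$, so $C$ is hyperelliptic. Conversely,
a hyperelliptic involution fixing $\xi$ gives $A\cong A^{(-1)}$, and hence, by
\eqref{eq:dual}, a non-degenerate $N$-invariant bilinear form on $A$. The
closure of $N'$ can then only be the symplectic group of this form.
\end{proof}

\subsection{Proof of Theorem~\ref{th:char}}

Let $\mathbf G$ be $\SL_{2g-2}$ or $\Sp_{2g-2}$, as in
Proposition~\ref{prop:generic}. By Jordan's theorem, the irreducible
representations of the finite subgroups of $\mathbf G$ have bounded dimension.
Fix an irreducible $\mathbf G$-module $U$ of larger dimension. A subgroup of
$\mathbf G$ is Zariski dense if and only if it acts absolutely irreducibly on
both $\operatorname{Lie}\mathbf G$ and $U$: the first condition makes it finite
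or dense, and the second makes it infinite.

A group acts absolutely irreducibly on a space of dimension $D$ exactly when
some $D^2\times D^2$ determinant $\det(\tr\sigma_i\sigma_j)$ is non-zero. For
$\sigma\in N'$, the traces on our two modules are polynomials in the
$t_{\sigma^i}$. So these determinants generate two $G_K$-stable ideals of
$R[1/\l]$, which are non-zero by Proposition~\ref{prop:generic}. At each
$\chi\ne1$ outside their zero sets, $N'$ is dense in $G_\chi$. The first
assertion now follows from (EK).

Each subtorus that occurs is stable under an open subgroup of $G_K$. If
$\End J_{\Kbar}=\Z$, such a subgroup acts irreducibly on $H_\Ql$ by (F), so the
subtorus is trivial. \qed

\subsection{Derivations of $\m$}

The Lie algebra of the kernel of $\Aut\m\to\GL(H_\Ql)$ is $\prod_{k\ge1}\d_k$,
where $\d_k=\Hom_S(\M,\A)_k$ is the space of derivations of degree $k$. The
bracket is the commutator of endomorphisms of $\M$. Since $\M/\A$ is the
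augmentation ideal of $S$ and $\A$ is reflexive, restriction to $\A$ gives an
exact sequence
$$
0\to\A_k\to\d_k\to(\End_S\A)_k,
$$
in which $\A_k$ consists of inner derivations. By (BW1), $\d_k$ is multiplicity
free. Let $U_k$ be its component of type $[k,2]$ if $k$ is even, and of type
$[k,1,1]$ if $k$ is odd. These are the modules studied by Asada and Nakamura
\cite{AN}. The first, $U_1$, is the one that $\nu$ controls in \cite{HM}. The
second part of the next lemma is Morita's trace condition \cite{Mor}.

\begin{lemma}
\label{lem:upper}
For $\sigma\in\IA$, the component of $\log\sigma$ in $\d_k$ lies in the sum of
$\A_k$, $U_k$ and the component of type $[k]$. If $\sigma$ is a mapping class
and $k\ge2$, it lies in $\A_k\oplus U_k$.
\end{lemma}

\begin{proof}
The duality \eqref{eq:dual} commutes with $\sigma_0$, so its completion is
homogeneous. Use $-1\in\Sp(H)$ to identify $\A^{(-1)}$ with $\A$. This
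multiplies endomorphisms of degree $k$ by $(-1)^k$. The duality becomes an
isomorphism of $\N$ with its dual. As $\N$ has only scalar endomorphisms, this
is a multiple of the symplectic form. Since $\sigma$ respects the duality, the
degree $k$ component $x$ of $\log\sigma$ on $\A$ has adjoint $-(-1)^kx$. This
proves the first assertion.

A mapping class in $\IA$ acts on the discrete Alexander module, which is
locally free over $\Z[H_1(C^\an,\Z)]$ outside codimension $2g$. Its determinant
is thus a unit $\pm[h]$ of this ring. So $\tr\log\sigma=\log\det\sigma$ has no
terms of degree $\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:meta}}

Let $\n$ be the Lie algebra of the Zariski closure of $N$ in $\Aut\m$. It is
stable under $\sigma_0$, so $\n=\prod\n_k$. Each $\n_k$ is stable under
$\im\rho^1$, and hence is an $\Sp(H_\Ql)$-submodule of $\d_k$. Set
$$
\Sigma=\{k\ge1: 0\ne U_k\subseteq\n_k\}.
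$$
By homogeneity, a non-zero $U_k$ evaluates at each point onto $S^2W$ or
$\Lambda^2_0W$. The brackets of these are non-zero, so $\Sigma$ is closed under
addition.

\emph{The set $\Sigma$ contains all large integers if $C$ is not hyperelliptic,
and all large even integers if it is.} For $\sigma\in N'$, the endomorphism
$\log\sigma$ of $\widehat A$ is traceless. By Lemma~\ref{lem:upper}, it has
components only in degrees belonging to $\Sigma$. By
Proposition~\ref{prop:generic}, $\Sigma$ is not empty. Let $d$ be its greatest
common divisor and $\zeta\in\Qlbar$ a primitive $d$th root of unity. The Taylor
series of $t_\sigma$ involves only degrees divisible by $d$. So the
$G_K$-stable closed set
$$
Z=\{(\chi,\chi'): t_\sigma(\chi)=t_\sigma(\chi')
\text{ for all }\sigma\in N'\}
$$
contains $(\exp v,\exp\zeta v)$ for all small $v\in\Hom(H,\Qlbar)$. By (EK), it
contains a translate of a subtorus whose Lie algebra contains all
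$(v,\zeta v)$. This Lie algebra is defined over $\Ql$. If $\zeta\notin\Ql$,
then $Z=X\times X$ and the $t_\sigma$ are constant, contrary to
Proposition~\ref{prop:generic}(ii). So $\zeta\in\Z_\l^\times$, and the same
proposition, with $a=\zeta$, shows that $d=1$, or that $d=2$ and $C$ is
hyperelliptic. The claim follows, as $\Sigma$ contains all large multiples
of $d$.

\emph{The algebra $\n$ contains some non-zero $\A_i$.} Suppose not. Then
$\n\cap\A=0$, since the $\A_i$ are irreducible. Let $k$ be large and even, let
$f\in S_j$ with $j$ even, and let $x\in U_k$. Write $fx=y+t$ with $y\in U_{k+j}$
and $t\in\A_{k+j}$. Since $x$ commutes with $fx$,
$$
x(t)=[x,t]=-[x,y]\in\n\cap\A=0.
$$
A general $x\in U_k$ is injective on $\A$, because $\mathfrak{sp}(W)$ contains
invertible operators. So $t=0$ for general $x$, and hence
$fU_k\subseteq U_{k+j}$.

The isomorphisms $H^0(S^2\N(k))\to U_k$, for large even $k$, are thus linear
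over the even part of $S$. They define an equivariant map of bundles whose
fiber at $v$ is a map $S^2W\to\Hom(H_\Ql/v,W)$ lifting the inclusion of $S^2W$
in $\End W$. The unipotent radical of the stabilizer of $v$ acts trivially on
$W$, and moves a vector of $H_\Ql/v$ outside $W$ by arbitrary elements of $W$.
So each of its invariants in $\Hom(H_\Ql/v,W)$ vanishes on $W$. No such lifting
exists, which proves the claim.

For $k\in\Sigma$, the space $[U_k,\A_i]$ is non-zero, and so equals $\A_{i+k}$.
If $C$ is not hyperelliptic, there is therefore an $m\ge2$ such that
$\A_k\oplus U_k\subseteq\n$ for all $k\ge m$. By Lemma~\ref{lem:upper}, $\n$
contains the logarithm of each element of $\ker\theta^m$.

If $C$ is hyperelliptic, the involution commutes with $\sigma_0$, so it acts on
$\d_k$ as $(-1)^k$. It commutes with $G_K$ and $\Delta$. So $\n$, and the
logarithms of the elements of $\Delta\cap\ker\theta^1$, have components only in
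even degrees. In particular $i$ is even, and the same argument applies with $k$
restricted to even values. \qed

\section{The Integral Formulation}

From now on $g\ge3$. In this section we prove Theorem~\ref{th:integral}. Let
$\tau:\IA\to L$ be the Johnson homomorphism. It is equivariant and depends only
on the action on $\pi/L^3$. By \cite[Thm.~3, \S5.3, \S6.4]{HM}, the
restrictions of $\kappa$ and $\nu$ to $N$ are $2c\circ\tau$ and $2\tau\bmod H$.
Johnson \cite{Jo} proved that $\tau$ maps the abelianization of the Torelli
group $T=\ker\theta^1$ onto $\Lambda^3H_1(C^\an,\Z)$, with kernel killed
by $2$.

\begin{lemma}
\label{lem:module}
Let $V=H/\l$. An $\Sp(V)$-submodule $M$ of $\Lambda^3V$ that lies in neither
$q\wedge V$ nor $\ker c$ is all of $\Lambda^3V$.
\end{lemma}

\begin{proof}
Let $M_0\subseteq\ker c$ be the span of the $u\wedge v\wedge w$ with $u,v,w$
mutually orthogonal. In a symplectic basis, it contains the products of three
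basis vectors with distinct indices. Expanding
$(a_i+a_j)\wedge(b_i-b_j)\wedge z$ shows that it contains
$(a_i\wedge b_i-a_j\wedge b_j)\wedge z$ for each basis vector $z$ of a third
index. So it has codimension at most $2g$, and $M_0=\ker c$. By dimensions, its
annihilator for the natural perfect pairing is $q\wedge V$.

Hence some $x\in M$ pairs non-trivially with such an element
$u\wedge v\wedge w$. If $T_u$ is the transvection along $u$, then $T_u-1$ acts
on $\Lambda^3V$ by contracting with $u$ and then wedging with $u$. So
$(T_u-1)(T_v-1)(T_w-1)x$ is a non-zero multiple of $u\wedge v\wedge w$. By
Witt's theorem, $M\supseteq M_0$. The quotient $\Lambda^3V/M_0\cong V$ is
simple, and the lemma follows.
\end{proof}

\subsection{Proof of the equivalences}

Clearly (i) implies (ii). If (ii) holds, then $\tau(N)=L$, and (iii) follows
because $\l$ is odd.

Assume (iii). A closed subgroup of $\Sp(H)$ that maps onto $\Sp(H/\l)$ is all
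of $\Sp(H)$ \cite{LSTX}. Applying this to the closed commutator subgroup of
$\im\rho^1$, we see that $\im\rho^1\supseteq\Sp(H)$. In particular $\im\rho^1$
contains the central element $-1$, so it has no cohomology in $H/\l$ or
$(L/H)/\l$. Therefore $\kappa$ and $\nu$ remain non-zero modulo $\l$ on $N$. By
Lemma~\ref{lem:module}, $\tau(N)$ maps onto $L/\l$.

Let $\Gbar$ and $\Tbar$ be the closures of the images of $\G$ and $T$ in
$\Aut\pi$. By the congruence subgroup property, $\Gbar/\Tbar$ is a quotient of
$\prod_p\Sp_{2g}(\Z_p)$. The factors with $p\ne\l$ are perfect and map to the
pro-$\l$ group $(\Gbar\cap\IA)/\Tbar$. Hence $\Gbar\cap\IA=\Tbar$.

The group $\im\rho$ normalizes $\Gbar$ \cite[\S3.3]{HM}. Set
$Q=\im\rho\cap\Gbar$, and let $Q_1$ be the inverse image of $\Sp(H)$ in
$\im\rho$. Since $Q_1\subseteq\Gbar\cdot\IA$, the group $Q_1/Q$ is pro-$\l$. As
$\Sp(H)$ is perfect, $Q$ maps onto $\Sp(H)$. Choose $s\in Q$ over $-1$. For
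$x\in\rho(N)$, the commutator $[s,x]$ lies in $Q\cap\Tbar$, and
$\tau([s,x])=-2\tau(x)$. So $Q\cap\Tbar$ maps onto $L/\l$. By Johnson's
theorem, this is the Frattini quotient of the pro-$\l$ group $\Tbar$. Thus
$Q\supseteq\Tbar$, and $Q=\Gbar$. \qed

\subsection{Varying the prime}

Consider a family of pointed curves over a smooth, geometrically connected
variety $B$ over a number field. It has topological classes $\kappa^\an$ and
$\nu^\an$ in the cohomology of $B^\an$ with coefficients in the integral forms
of $H$ and $L/H$. They correspond to $\kappa$ and $\nu$ under the comparison
isomorphisms \cite[\S4]{HM}. Call the family \emph{large} if $\pi_1(B^\an)$ has
Zariski dense image in $\Sp_{2g}$ and both classes have infinite order.

\begin{lemma}
\label{lem:large}
The generic fiber of a large family satisfies $(*)$ at every prime, and the
conditions of Theorem~\ref{th:integral} at all but finitely many primes.
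\end{lemma}

\begin{proof}
The Galois group of the function field maps onto the fundamental group of $B$,
and inflation is injective on $H^1$. This gives $(*)$. The two topological
classes lie in finitely generated groups, so each is non-zero modulo almost all
$\l$. By strong approximation \cite{MVW}, a Zariski dense subgroup of
$\Sp_{2g}(\Z)$ maps onto $\Sp_{2g}(\Z/\l)$ for almost all $\l$.
\end{proof}

Under the hypotheses of the last assertion of Theorem~\ref{th:integral},
$(C,\xi)$ is the generic fiber of a family as above that is not isotrivial. By
the theorem of the fixed part and Torelli's theorem, its monodromy in
$\Sp_{2g}(\Z)$ is infinite. At a prime where $(*)$ holds, the Zariski closure of
this monodromy is normalized by $\GSp_{2g}$, so it is $\Sp_{2g}$. The geometric
fundamental group then has no invariants in $H_\Ql$ or $(L/H)_\Ql$, so
restriction to it is injective on $H^1$. Hence the family is large, and
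Lemma~\ref{lem:large} completes the proof of Theorem~\ref{th:integral}. \qed

\section{The Failure of Openness}

In this section we prove Theorem~\ref{th:counter}. The examples have an
unramified cyclic cover that maps to a quotient of a Fermat curve. Such uses of
Abhyankar's lemma are familiar from \cite{BT}. The work lies in checking $(*)$.

\subsection{A Hurwitz family}

Set $r=\l$ if $\l$ is odd and $r=4$ if $\l=2$. The cover $y^r=x(1-x)$ of $\P^1$
has genus $g_0=\lfloor(r-1)/2\rfloor\le g-1$. Number its sheets so that the
monodromy at $0$ is $(1\,2\cdots r)$. Let $D\to\P^1$ be the cover with the same
monodromy at $0,1,\infty$ and with $2(g-1-g_0)$ further branch points, each
with monodromy $(1\,2)$. It has genus $g-1\ge2$.

Choose a small disc $O$ about the base point. Let $O_1,\dots,O_r\subset D$ be
the discs over it, with centers $x_1,\dots,x_r$. Replace $O_1\cup O_2$ by an
annulus that covers $O$ doubly with two branch points. This gives a cover
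$C_0\to\P^1$ of degree $r$ and genus $g$. Its monodromy group is the full
symmetric group, so it has no automorphisms.

Let $B$ be the component containing $C_0$ of the Hurwitz space in which
$0,1,\infty$ are fixed and the other branch points are unordered. It is a
smooth variety over a number field and carries a universal family \cite{FV}.
The monodromy group $\Pi$ of this family, in the mapping class group of
$C_0$, contains the lifts of all liftable braids. In particular, it contains
the Dehn twist $T_\delta$ about the core $\delta$ of the annulus.

\subsection{A monodromy computation}

Remove the fibers over the branch points from $D\times_{\P^1}D$, and let $Z$ be
the component of $(x_1,x_2)$. It contains every $(x_i,x_{i+1})$. The two
projections induce surjections $p_1,p_2:H_1(Z,\Q)\to H_1(D,\Q)$.

\begin{lemma}
\label{lem:projections}
The map $p_2-p_1$ is surjective, and $p_2$ is not a multiple of $p_1$.
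\end{lemma}

\begin{proof}
Let $\omega$ be a holomorphic $1$-form on $D$, and let $\omega_i$ be the form
on $O$ obtained from $\omega|_{O_i}$. If $p_2^*\omega=s\,p_1^*\omega$, then
$\omega_{i+1}=s\,\omega_i$ for all $i$. When $s=1$ this forces $\omega=0$,
because the trace of $\omega$ to $\P^1$ vanishes. The kernel of $p_2^*-p_1^*$
is a Hodge substructure, so it is zero. If $p_2=sp_1$, then the canonical map
of $D$ is constant on the general fiber of $D\to\P^1$. This is impossible, as
$r\ge3$.
\end{proof}

Let $\gamma$ be a loop in $Z$ based at $(x_1,x_2)$, with projections
$\gamma_1,\gamma_2$. Drag $O$ along the image of $\gamma$ by an isotopy of
$\P^1$ that fixes the branch points of $D$ and ends with the identity on $O$.
The lifted isotopy of $D$ ends with the identity on $O_1\cup O_2$. Extending by
the identity over the annulus gives an element $\phi_\gamma\in\Pi$.

Collapsing the annulus maps $\pi_1(C_0)$ onto $\pi_1(D,x_1)*\langle e\rangle$,
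where $e$ is a path from $x_1$ to $x_2$. On this quotient $T_\delta$ acts
trivially, and $\phi_\gamma$ acts by
\begin{equation}
\label{eq:push}
u\mapsto\gamma_1^{-1}u\gamma_1\quad(u\in\pi_1(D,x_1)),\qquad
e\mapsto\gamma_1^{-1}e\,\gamma_2.
\end{equation}

\begin{proposition}
\label{prop:hurwitz}
The group $\Pi$ is Zariski dense in $\Sp_{2g}$, and $\nu^\an$ has infinite
order on $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:push}, $\phi_\gamma$ acts on homology as an element of the
unipotent radical $U$ of the stabilizer of $\delta$. Its class in the
abelianization $\delta^\perp/\delta=H_1(D)$ of $U$ is $(p_2-p_1)(\gamma)$. By
Lemma~\ref{lem:projections}, the Zariski closure of $\Pi$ contains $U$. The
$\Pi$-module $H_1(C_0,\Q)$ is semisimple \cite[4.2.6]{De1}, and its
$U$-invariants form a line. So it is irreducible, and some translate of
$\delta$ has non-zero intersection number with $\delta$. The corresponding
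conjugate of $U$ is opposite to $U$, and the two generate $\Sp_{2g}$.

Suppose that $\nu^\an$ has finite order. It restricts to $2\tau\bmod H$ on the
Torelli elements of $\Pi$, so these act on $\pi_1(C_0)/L^3$ by inner
automorphisms. If $\gamma$ is a commutator, then $\phi_\gamma$ acts on homology
through the center of $U$, so $\phi_\gamma T_\delta^k$ is such an element for
some $k\in\Z$. Hence \eqref{eq:push} is inner modulo $L^3$. It is trivial on
$\pi_1(D)$ modulo $L^3$. As $D$ has genus $\ge2$, the conjugating element must
be homologically trivial. So $e$ is fixed, and
$\gamma_1\equiv\gamma_2\bmod L^3$. In other words,
$$
\Lambda^2p_1\equiv\Lambda^2p_2\pmod{q_D},
$$
where $q_D$ is the symplectic element of $D$.

Since $q_D$ is not decomposable, $\ker p_1\subseteq\ker p_2$. So $p_2=Mp_1$,
where $Mx\wedge My\equiv x\wedge y\bmod q_D$ for all $x,y$. If $x$ and $y$ are
orthogonal and $s\ne0$, then $x\wedge y+sq_D$ is non-degenerate, and so not
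decomposable. Thus $M$ preserves every isotropic plane, and hence every line.
So $M$ is a scalar, contrary to Lemma~\ref{lem:projections}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}}

Let $B^1\to B$ be the universal curve. The tautological pointed family over
$B^1$ is large. This follows from Proposition~\ref{prop:hurwitz} and the fact
that $\kappa^\an$ restricts on a fiber to $2g-2$ times the Hurewicz
homomorphism. By Lemma~\ref{lem:large}, its generic fiber satisfies $(*)$ at
$\l$ and the conditions of Theorem~\ref{th:integral} at some odd prime
$p\ne\l$.

The images of the arithmetic fundamental group of $B^1$ in $\Aut(\pi/L^3)$, for
the primes $\l$ and $p$, are compact $\l$-adic and $p$-adic Lie groups. Their
Frattini subgroups are open. By Hilbert's irreducibility theorem, there is a
closed point of $B^1$ whose Galois group maps onto each of the two images
\cite[\S10.6]{Se}. Let $(C,\xi)$ be the fiber at this point and $K$ its residue
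field. Both criteria can be tested modulo $L^3$. So $(C,\xi)$ satisfies $(*)$
at $\l$, and $\im\rho\supseteq\im\theta$ at $p$.

Let $f:C\to\P^1$ be the covering map. The divisor of $f(1-f)$ is divisible by
$r$, so its $r$th root defines a character $\chi$ of $\pi$ with $\chi^r=1$. Let
$\mathcal L$ be the rank one Kummer sheaf of $\sqrt[r]{x(1-x)}$, extended by
zero to $\P^1$. Its local monodromy is non-trivial at $0$, $1$ and $\infty$, so
$H^1(\P^1,\mathcal L)$ is a line. Pullback and trace make $\mathcal L$ a direct
summand of $f_*\chi$. Hence $H^1(C_{\Kbar},\chi)$ contains a line that is
stable under an open subgroup of $G_K$. As $\rho^1$ is Zariski dense,
$\chi\neq1$.

By Looijenga's determination of the monodromy of abelian covers \cite{Lo}, when
$g\ge3$ each finite index subgroup of the stabilizer of $\chi$ in $\G$ acts
irreducibly on this space, which has dimension $2g-2$. Inner automorphisms act
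on it by scalars. So $\im\rho$ contains no finite index subgroup of
$\im\theta$, even modulo inner automorphisms. \qed

\begin{remark}
\label{rem:large}
If $K$ may be any subfield of $\C$, as in \cite{HM}, openness fails for all
$g\ge3$ and all $\l$. Start with the generic pointed curve over $\Q$, and a
character $\chi$ of order $\l$. Choose a Galois element that fixes $\chi$ and
has cyclotomic character of infinite order, and an eigenline for it in
$V_\chi$. Let $K$ be the fixed field of the stabilizer of $\chi$ and this line.
By \cite{Lo}, $\im\rho$ contains no finite index subgroup of $\im\theta$. But
it contains all inner automorphisms. It also contains $T_a^\l$ for every simple
closed curve $a$ with $\chi(a)\ne1$, because $V_\chi$ is carried by the
complement of $a$. These twists generate a Zariski dense subgroup of
$\Sp_{2g}$, and their products include $\l$th powers of bounding pair maps. So
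$(*)$ holds.
\end{remark}

\end{document}
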